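\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\coll}{\mathrm{coll}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\res}{\mathrm{res}}
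\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\longto}{\longrightarrow}
\newcommand{\modmod}[2]{#1/\!/#2}

\title[Log $\TC$ and the Toeplitz extension]{Logarithmic topological cyclic homology\\ and the Toeplitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the localization sequences of Rognes, Sagave and Schlichtkrull for logarithmic topological Hochschild and cyclic homology. The basic sequence arises by applying $\THH$ to the Toeplitz extension and discarding the negative weights. The comparison maps come from maps of rings, so no circle action or Frobenius map has to be computed, and the Segal conjecture is not needed. The proof works over every base $\bE_\infty$-ring and removes the hypothesis that the base be cyclotomically good.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
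In favorable cases, localization and d\'evissage relate the algebraic $K$-theory of a ring $A$ to that of $A[1/a]$ and $A/a$. D\'evissage fails for topological Hochschild homology ($\THH$) and topological cyclic homology ($\TC$). Hesselholt--Madsen~\cite{HM03} and Rognes~\cite{Rog09} addressed this by replacing the term for $A[1/a]$ with one that allows only logarithmic poles along~$a$. Rognes--Sagave--Schlichtkrull~\cite{RSS26} define such a term as a cyclotomic spectrum for $\bE_2$-rings, and their main theorem places it in the expected cofiber sequence. In this paper we deduce that theorem from elementary properties of the monoid $\gen{x,y \mid yx=1}$.

\subsection{Prelog rings and their log \texorpdfstring{$\THH$}{THH}}\label{subsec:definitions}
We recall the definitions from \cite[\S\S4--6]{RSS26}. Fix an $\bE_\infty$-ring $R$, some $2\le k\le\infty$, and an $\bE_k$-map $\xi\colon \gen{x}\to\Pic_R$ from the free commutative monoid on~$x$ to the space of invertible $R$-modules. Let $\xi^\gp$ be its extension to the group completion $\gen{x^{\pm1}}$. The Thom spectra
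\[
B=\Th_R(\xi)=\bigoplus_{i\ge0}\xi(x^i)
\qquad\text{and}\qquad
L=\Th_R(\xi^\gp)=\bigoplus_{i\in\bZ}\xi^\gp(x^i)
\]
are $\bE_k$ $R$-algebras, graded by the \emph{weight}~$i$. The inclusion $B\to L$ and the projection $\coll\colon B\to R$ to weight~$0$ are maps of graded $\bE_k$ $R$-algebras. The cyclotomic spectrum $\THH(L)$ inherits a weight grading, and the inclusion induces the \emph{repletion map}
\[
\rho\colon \THH(B)\longto \THH(B,\xi):=\THH(L)_{\ge0}
\]
to its part of non-negative weight.

An \emph{$R$-based prelog $\bE_k$-ring} $(A,\xi,\bar\alpha)$ with this $\xi$ is given by a map of $\bE_k$-rings $\bar\alpha\colon B\to A$. Its log $\THH$ and its residue ring are
\[
\THH(A,\xi,\bar\alpha)=\THH(A)\otimes_{\THH(B)}\THH(B,\xi)
\qquad\text{and}\qquad
\modmod{A}{\bar\alpha}=A\otimes_B R\,.
\]
The $p$-complete topological cyclic homology of the former is written $\TC(A,\xi,\bar\alpha)_p$.

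\subsection{The localization sequences}
We prove the following statement.

\begin{theorem}\label{thm:main}
For every $(A,\xi,\bar\alpha)$ as above there is a cofiber sequence
\[
\THH(A)\xrightarrow{\rho}\THH(A,\xi,\bar\alpha)\xrightarrow{\res}\Sigma\THH(\modmod{A}{\bar\alpha})
\]
of cyclotomic $\THH(A)$-modules, and for each prime $p$ a cofiber sequence
\[
\TC(A)_p\xrightarrow{\rho}\TC(A,\xi,\bar\alpha)_p\xrightarrow{\res}\Sigma\TC(\modmod{A}{\bar\alpha})_p
\]
of $\TC(A)_p$-modules. Both are natural in the $\bE_k$-ring $A$ under $B$.
\end{theorem}

For $R=\bS$, $k=2$ and the map $\xi=\xi_{2d}$ with $\xi(x)=\bS^{2d}$, this is \cite[Thm.~1.4]{RSS26}. For general $R$, it is proved in \cite[Thm.~9.3, Cor.~9.5]{RSS26} under the hypothesis that $(R,\xi)$ is \emph{cyclotomically good}, meaning that the weight~$0$ fiber of $\rho$ is equivalent to $\THH(R)$ as a cyclotomic $\THH(R)$-module. The hypothesis is verified there for $\bS$, $MU$, perfect fields of positive characteristic, and perfectoid rings. Proposition~\ref{prop:fiber} below shows that it always holds.

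The proof in~\cite{RSS26} first describes $\THH(B)$ and $\THH(B,\xi)$ as Thom spectra over cyclic and replete bar constructions, whose homotopy types are known. It then studies the fiber of $\rho$ in three stages: the underlying module, the Frobenius maps (by edgewise subdivision), and the circle action (by auxiliary cyclic sets). To combine these, it uses that the Frobenius maps of $\THH(R)$ are localizations. For $R=\bS$ this is the Segal conjecture for $C_p$, proved by Lin and Gunawardena.

We replace all of these steps by a factorization $B\to T\to L$ through a noncommutative ring, the \emph{Toeplitz algebra}~$T$, in which $x$ has only a left inverse. We show that
\begin{enumerate}[(a)]
\item $\THH(B)\to\THH(T)$ is an equivalence in weights $\ge0$, and
\item the fiber of $\THH(T)\to\THH(L)$ is $\THH(R)$, in weight $0$.
\end{enumerate}
The equivalences in both (a) and (b) are induced by maps of rings. They are therefore cyclotomic by construction, and it suffices to check them on underlying spectra. This comes down to writing out bases for three bimodules.

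\subsection{Related work}
The Toeplitz extension is classical. Its algebraic form goes back to Jacobson~\cite{Jac50}. Pimsner--Voiculescu~\cite{PV80} used a twisted form to study crossed products by $\bZ$, Cuntz~\cite{Cun84} used it to prove Bott periodicity, and Corti\~nas--Thom~\cite{CT07} carried these arguments over to bivariant algebraic $K$-theory. Our proof of (b) is the usual excision and Morita argument for an ideal of finite matrices. The contribution of this paper is the observation that, by (a), the Toeplitz extension models the repletion map.

The right-hand square of diagram~\eqref{eq:diagram} was suggested by the square of cyclic sets in \cite[Lem.~9.20]{RSS26}. The formal passage from the fiber of $\rho$ to Theorem~\ref{thm:main} also follows that paper, and we include the arguments. Lundemo~\cite{Lun25} has compared the sequences of~\cite{RSS26} with those defined by restriction of scalars, and hence with algebraic $K$-theory; we do not address that comparison. Kirstein--Kremer~\cite{KK24} prove a related decomposition of localizing invariants of twisted Laurent extensions by categorical methods. Our proof does not depend on the results of any of these papers.

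\subsection{Organization}
Section~\ref{sec:graded} collects formal properties of graded $\THH$. In Section~\ref{sec:toeplitz} we construct $T$ and prove (a) and (b). Section~\ref{sec:sequences} derives Theorem~\ref{thm:main} and its version for several generators.

\subsection*{Notation and conventions}
We use the language of~\cite{HA}. Graded spectra and graded $R$-modules are objects of $\Fun(\bZ,\Sp)$ and $\Fun(\bZ,\Mod_R)$, where $\bZ$ is discrete and the product is Day convolution. Rings and algebras are $\bE_1$ unless stated otherwise. Undecorated tensor products, and $\THH$, are formed over $\bS$.

\section{Graded topological Hochschild homology}\label{sec:graded}
This section lists what we need to know about $\THH$.

\subsection{Cyclotomic structure}\label{subsec:cyclotomic}
A \emph{graded cyclotomic spectrum} is a family $(X_i)_{i\in\bZ}$ of spectra with circle action, together with equivariant maps $\varphi_p\colon X_i\to X_{pi}^{tC_p}$ for all primes~$p$. We use the following facts, which already underlie the definitions in Subsection~\ref{subsec:definitions}.
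\begin{enumerate}[(i)]
\item Graded cyclotomic spectra form a presentably symmetric monoidal stable $\infty$-category. The forgetful functor to graded spectra is symmetric monoidal, preserves colimits and detects equivalences. The same holds without gradings \cite[Prop.~II.1.5, Con.~IV.2.1]{NS18}.
\item The cyclic bar construction lifts to a symmetric monoidal functor $\THH$ from graded rings to graded cyclotomic spectra \cite[Cor.~A.9]{AMMN22}.
\item The total object $X\mapsto\bigoplus_iX_i$ defines a colimit-preserving symmetric monoidal functor to cyclotomic spectra, which commutes with $\THH$ \cite[Lem.~A.14, Cor.~A.15]{AMMN22}.
\end{enumerate}
We place $R$ in weight $0$. By (ii), $\THH$ takes graded $R$-algebras to graded cyclotomic $\THH(R)$-modules. Since $i$ and $pi$ have the same sign, every such module splits naturally as $X_{<0}\oplus X_0\oplus X_{>0}$. The exact functor $X\mapsto X_{\ge0}$ is right adjoint to the inclusion of the non-negatively graded objects, and hence lax symmetric monoidal. This makes $\rho$ a map of algebras in graded cyclotomic $\THH(R)$-modules.

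\begin{lemma}\label{lem:weight-zero}
A graded cyclotomic $\THH(B)$-module $F$ concentrated in weight~$0$ is equivalent to the restriction along $\THH(\coll)$ of its underlying cyclotomic $\THH(R)$-module.
\end{lemma}
\begin{proof}
Among non-negatively graded cyclotomic $\THH(R)$-modules, those with $X_0=0$ form a tensor ideal. So the projection $X\to X_0$ is a symmetric monoidal localization \cite[Prop.~2.2.1.9]{HA}. In particular, the equivalence $F\to F_0$ is $\THH(B)$-linear, where the action on the target is through $\THH(B)\to\THH(B)_0$. The algebra map $\THH(\coll)$ factors through this projection. It identifies $\THH(B)_0$ with the unit $\THH(R)$, because $(B^{\otimes n})_0=R^{\otimes n}$ for all~$n$.
\end{proof}

\subsection{Coefficients in a bimodule}
For a graded ring $C$ and a graded $C$-bimodule $M$, put $C^{\env}=C\otimes C^\op$ and
\[
\THH(C;M)=M\otimes_{C^{\env}}C\simeq\bigl|[n]\mapsto M\otimes C^{\otimes n}\bigr|\,.
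\]
We regard this only as a graded spectrum. It preserves colimits in $M$, and $\THH(C;C)=\THH(C)$. Part (i) of the next lemma is the Dennis--Waldhausen Morita argument; compare \cite[\S6]{BM12}.

\begin{lemma}\label{lem:coefficients}
Let $C$ be a graded $R$-algebra.
\begin{enumerate}[(i)]
\item For a graded left $C$-module $U$ and a graded right $C$-module $V$ there is an equivalence
\[
\THH(C;U\otimes_RV)\simeq\THH(R;V\otimes_CU)\,,
\]
natural in $(C,U,V)$.
\item If $V$ is concentrated in negative weights, then so is $\THH(C;C\otimes_RV)$.
\item The map induced by an algebra map $C\to C'$ factors as
\[
\THH(C)\longto\THH(C;C')\simeq\THH(C';C'\otimes_CC')\longto\THH(C')\,,
\]
where the last map comes from the multiplication $C'\otimes_CC'\to C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the relative tensor products in (i) as bar constructions. Both sides then become the realization of the bisimplicial object $U\otimes R^{\otimes m}\otimes V\otimes C^{\otimes n}$, with the factors arranged on a circle. Taking $U=C$ gives $\THH(C;C\otimes_RV)\simeq\THH(R;V)$, which proves (ii) because $R$ has weight~$0$. For (iii), the $C$-bimodule map $C\to C'$ is adjoint to the multiplication $(C')^{\env}\otimes_{C^{\env}}C\simeq C'\otimes_CC'\to C'$. Now apply $C'\otimes_{(C')^{\env}}(-)$.
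\end{proof}

\section{Toeplitz \texorpdfstring{$R$}{R}-algebras}\label{sec:toeplitz}
In this section we prove statements (a) and (b). We use only that $L$ is a graded $\bE_1$ $R$-algebra with $B=L_{\ge0}$, and that the unit $R\to L_0$ and the products $L_i\otimes_RL_j\to L_{i+j}$ are equivalences. The latter holds because $\xi^\gp$ is monoidal.

\subsection{The Toeplitz extension}
Let $W=\gen{x,y\mid yx=1}$ be the bicyclic monoid, with $x$ in weight $1$ and $y$ in weight $-1$. Each of its elements has the form $x^ay^b$ for unique $a,b\ge0$. The inclusion of $\gen{x}$ in its group completion factors as
\[
\gen{x}\longto W\longto\gen{x^{\pm1}}\,,\qquad y\longmapsto x^{-1}\,.
\]
The element $e=xy$ is idempotent and maps to $1$. The complementary idempotent $q=1-e$ in $\bZ[W]=\pi_0\bS[W]$ satisfies
\begin{equation}\label{eq:relations}
qx=0\,,\qquad yq=0\,,\qquad x^aqy^b=x^ay^b-x^{a+1}y^{b+1}\,.
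\end{equation}

\begin{construction}\label{con:toeplitz}
Define a colimit-preserving functor
\[
\Theta\colon\Fun(\bZ,\Sp)\longto\Fun(\bZ,\Mod_R)\,,\qquad\Theta(X)_i=X_i\otimes L_i\,.
\]
It is the external product with the algebra $L$, followed by restriction along the diagonal $\bZ\to\bZ\times\bZ$, and so it is lax monoidal. Its structure maps are the unit $R\to L_0$ and sums of the maps
\[
(X_i\otimes L_i)\otimes_R(Y_j\otimes L_j)\longto X_i\otimes Y_j\otimes L_{i+j}\,.
\]
These are equivalences, so $\Theta$ is monoidal. As a lax monoidal functor on $\bZ$, the graded ring $\bS[\gen{x^{\pm1}}]$ is constant with value $\bS$. Hence $\Theta$ takes it to $L$, and takes the inclusion of its non-negative part $\bS[\gen{x}]$ to $B\to L$.

The \emph{Toeplitz algebra} is $T=\Theta(\bS[W])$. It comes with a factorization $B\to T\to L$ of the inclusion by maps of graded $R$-algebras. We also put $D=\Theta(\bS[\{1,e\}])$. The two maps of pointed monoids $\{1,e\}_+\to\{1\}_+$ that send $e$ to $1$ and to the basepoint induce algebra maps $\epsilon_1,\epsilon_0\colon D\to R$, respectively. We obtain a commutative diagram of graded $R$-algebras under $D$:
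\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
R\ar[d] & D\ar[l]_-{\epsilon_0}\ar[r]\ar[d]^-{\epsilon_1} & T\ar[d]\\
0 & R\ar[l]\ar[r] & L\rlap{\,.}
}}
\end{equation}
\end{construction}

The map $(\epsilon_1,\epsilon_0)\colon D\to R\times R$ is an equivalence that takes $q$ to $(0,1)$. Let $Q$ be the second factor, viewed as a summand of the $D$-bimodule $D$. For a graded $R$-algebra $C$ under $D$, the summands of $C$ cut out by $q$ are
\[
Cq=C\otimes_DQ\,,\qquad qC=Q\otimes_DC\,,\qquad qCq=qC\otimes_CCq\,.
\]
The inclusion $Q\to D$ induces a multiplication map of $C$-bimodules
\[
\mu\colon Cq\otimes_RqC\simeq C\otimes_DQ\otimes_DC\longto C\,,
\]
natural in $C$. If $C\to C'$ is a column of~\eqref{eq:diagram}, then $C'q$ and $qC'$ vanish. Naturality of $\mu$ thus provides a null-homotopy of the composite
\begin{equation}\label{eq:extension}
Cq\otimes_RqC\xrightarrow{\mu}C\longto C'\,,
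\end{equation}
compatibly with the maps between the columns.

The next lemma contains all the calculations of this paper.

\begin{lemma}\label{lem:bimodules}
The following hold in graded bimodules.
\begin{enumerate}[(i)]
\item For each column $C\to C'$ of~\eqref{eq:diagram}, the sequence~\eqref{eq:extension} is a cofiber sequence, and $R\simeq qDq\to qCq$ is an equivalence.
\item The fiber of the multiplication $T\otimes_BT\to T$ is the $T$-bimodule $T\otimes_RV$, for a right $T$-module $V$ concentrated in negative weights.
\item The map $B\to T$ is the composite of a sequence of $B$-bimodule maps $B=F^0\to F^1\to\cdots$ with colimit $T$ and cofibers $F^b/F^{b-1}\simeq B\otimes_RV^b$ for $b\geq1$, where $V^b$ is a right $B$-module concentrated in weight $-b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Theta$ is monoidal and preserves colimits, so it preserves bimodules, relative tensor products and cofiber sequences. It also preserves vanishing in any given weight. We may therefore assume that $R=\bS$ and that $B$, $T$, $L$ and $D$ are the spherical monoid rings. All spectra that occur are then retracts of sums of copies of $\bS$. By the Hurewicz theorem, equivalences between them are detected on $H_0(-;\bZ)$, and a sequence with a null-homotopy of its composite is a cofiber sequence if it is short exact on $H_0(-;\bZ)$.

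(i) For the first two columns, the sequences are $\bS\to\bS\to0$ and $\bS\to\bS\times\bS\to\bS$, and both claims are clear. For the third, \eqref{eq:relations} shows that $\bZ[W]q$ has the basis $\{x^aq\}_{a\ge0}$, that $q\bZ[W]$ has the basis $\{qy^b\}_{b\ge0}$, and that $q\bZ[W]q=\bZ q$. The map $\mu$ sends $x^aq\otimes qy^b$ to $x^ay^b-x^{a+1}y^{b+1}$. These differences form a basis for the kernel of the surjection $\bZ[W]\to\bZ[x^{\pm1}]$.

(ii) As a left $\gen{x}$-set, $W$ is free on the elements $y^b$. So $T\otimes_BT$ is a sum of copies of $\bS$, indexed by the elements $w\otimes y^b$ with $w\in W$ and $b\ge0$. The class $y\otimes q\in\pi_0(T\otimes_BT)$ defines a map from the free $T$-bimodule on a generator of weight $-1$. Its composite with the multiplication is null as a bimodule map, since $yq=0$. Let $V$ be $qT$ with all weights lowered by one; by the basis found in (i), it is concentrated in negative weights. Restricting to the summand $T\otimes V$ of the free bimodule gives a sequence
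\[
T\otimes V\longto T\otimes_BT\longto T
\]
with null-homotopic composite. On $H_0$ the first map is
\[
w\otimes qy^b\longmapsto wy\otimes qy^b=wy\otimes y^b-w\otimes y^{b+1}\,.
\]
By induction on $b$, these images and the elements $w\otimes1$ together form a basis of $H_0(T\otimes_BT)$. The multiplication sends $w\otimes1$ to $w$, so the sequence is short exact on $H_0$.

(iii) The subset $W^b=\{x^ay^c\mid c\le b\}$ of $W$ is closed under multiplication by $x$ on either side. Put $F^b=\bS[W^b]$. For $b\ge1$ we have $x^ay^b\cdot x\in W^{b-1}$. Hence $W^b/W^{b-1}\cong\gen{x}_+\wedge\{y^b\}_+$ as pointed $\gen{x}$-bisets, where the right action of $x$ sends $y^b$ to the basepoint. Take $V^b=\Sigma^\infty\{y^b\}_+$.
\end{proof}

\subsection{\texorpdfstring{$\THH$}{THH} of the Toeplitz extension}
Statements (a) and (b) now follow by using these bimodules as coefficients.

\begin{proposition}\label{prop:a}
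The map $\THH(B)\to\THH(T)_{\ge0}$ is an equivalence of graded cyclotomic $\THH(R)$-modules.
\end{proposition}
\begin{proof}
It suffices to consider underlying graded spectra. Lemma~\ref{lem:coefficients}(iii) factors $\THH(B)\to\THH(T)$ as
\[
\THH(B)\longto\THH(B;T)\simeq\THH(T;T\otimes_BT)\longto\THH(T)\,.
\]
By Lemma~\ref{lem:bimodules}(iii), the first map is a sequential composite of maps with cofibers $\THH(B;B\otimes_RV^b)$ for $b\ge1$. By Lemma~\ref{lem:bimodules}(ii), the last map has fiber $\THH(T;T\otimes_RV)$. All of these are concentrated in negative weights, by Lemma~\ref{lem:coefficients}(ii).
\end{proof}

\begin{proposition}\label{prop:b}
Diagram~\eqref{eq:diagram} induces equivalences
\[
\THH(R)\xleftarrow{\simeq}\fib\bigl(\THH(D)\to\THH(R)\bigr)\xrightarrow{\simeq}\fib\bigl(\THH(T)\to\THH(L)\bigr)
\]
of graded cyclotomic $\THH(R)$-modules.
\end{proposition}
\begin{proof}
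Apply $\THH$ to~\eqref{eq:diagram} and take vertical fibers. Since $\THH(0)=0$, this gives the displayed maps of graded cyclotomic $\THH(R)$-modules. It remains to see that they are equivalences of graded spectra.

Let $C\to C'$ be any of the three columns. Apply $(-)\otimes_CC'$ to the cofiber sequence~\eqref{eq:extension}. The first term becomes $Cq\otimes_RqC'=0$, so $C'\simeq C\otimes_CC'\to C'\otimes_CC'$ is an equivalence. This map is a section of the multiplication, which is thus an equivalence as well. By Lemma~\ref{lem:coefficients}(iii), so is $\THH(C;C')\to\THH(C')$. Applying $\THH(C;-)$ to~\eqref{eq:extension} and using Lemma~\ref{lem:coefficients}(i), we get
\[
\fib\bigl(\THH(C)\to\THH(C')\bigr)\simeq\THH(C;Cq\otimes_RqC)\simeq\THH(R;qCq)\,.
\]
These equivalences are natural for the maps between the columns, and those maps induce equivalences on $qCq$ by Lemma~\ref{lem:bimodules}(i).
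\end{proof}

\section{The repletion fiber and the localization sequences}\label{sec:sequences}
We now use the assumption $k\ge2$, which makes $\THH(B)$ an algebra and allows base change along $\THH(\bar\alpha)$.

\subsection{One generator}
We begin with the case $A=B$.

\begin{proposition}\label{prop:fiber}
There is a cofiber sequence
\[
\THH(B)\xrightarrow{\rho}\THH(B,\xi)\xrightarrow{\res}\Sigma\THH(R)
\]
of graded cyclotomic $\THH(B)$-modules, where $\THH(B)$ acts on the last term through $\THH(\coll)$. In particular, every pair $(R,\xi)$ is cyclotomically good.
\end{proposition}
\begin{proof}
Let $F$ be the fiber of $\rho$ in graded cyclotomic $\THH(B)$-modules. As a map of graded cyclotomic $\THH(R)$-modules, $\rho$ is the composite
\[
\THH(B)\longto\THH(T)_{\ge0}\longto\THH(L)_{\ge0}\,.
\]
The first map is an equivalence by Proposition~\ref{prop:a}. The second has fiber $\THH(R)_{\ge0}=\THH(R)$ by Proposition~\ref{prop:b}. So $F$ is concentrated in weight~$0$, and its underlying cyclotomic $\THH(R)$-module is $\THH(R)$. Lemma~\ref{lem:weight-zero} identifies the action of $\THH(B)$.
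\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Dunn additivity \cite[Thm.~5.1.2.2]{HA}, the maps $A\leftarrow B\to R$ are maps of algebras in the $\infty$-category of $\bE_1$-rings, and $A\otimes_BR$ is their two-sided bar construction there. The functor $\THH$ from $\bE_1$-rings to cyclotomic spectra is symmetric monoidal. It also preserves sifted colimits, since these are computed in spectra on both sides and commute with tensor powers. Hence there is a natural equivalence
\begin{equation}\label{eq:base-change}
\THH(A)\otimes_{\THH(B)}\THH(R)\simeq\THH(A\otimes_BR)=\THH(\modmod{A}{\bar\alpha})
\end{equation}
of cyclotomic $\THH(A)$-modules. Passing to total objects in Proposition~\ref{prop:fiber} and applying $\THH(A)\otimes_{\THH(B)}(-)$ now gives the first sequence. The second follows because $\TC(-)_p$ is an exact and lax symmetric monoidal functor on cyclotomic spectra.
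\end{proof}

\subsection{Several generators}
The cubes of cofiber sequences in \cite[Thm.~10.6]{RSS26} follow by taking tensor products, as in that paper. Their terms can now be identified cyclotomically for every $R$.

Let $\xi^i\colon\gen{x_i}\to\Pic_R$ be $\bE_k$-maps for $1\le i\le r$, with Thom algebras $B^i\to L^i$. For $S\subseteq\{1,\dots,r\}$, let $\xi^S$ be the product of the $\xi^i$ with $i\in S$, and let $B^S\to L^S$ be the tensor product over $R$ of the corresponding maps $B^i\to L^i$. Then $B^S=\Th_R(\xi^S)$, and $\THH(B^S,\xi^S)$ is by definition the part of $\THH(L^S)$ in which all $|S|$ weights are non-negative.

\begin{corollary}
For each map of $\bE_k$-rings $B^{\{1,\dots,r\}}\to A$ there is a diagram of cyclotomic $\THH(A)$-modules, indexed by $\{0<1<2\}^r$, that is a cofiber sequence in each coordinate direction. Its value at $(a_1,\dots,a_r)$ is
\[
\Sigma^{|S_2|}\,\THH(A\otimes_{B^{S_2}}R)\otimes_{\THH(B^{S_1})}\THH(B^{S_1},\xi^{S_1})\,,
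\]
where $S_j=\{i\mid a_i=j\}$.
\end{corollary}
\begin{proof}
As in~\eqref{eq:base-change}, $\THH$ turns $\otimes_R$ into $\otimes_{\THH(R)}$, and it does so compatibly with the weights. So $\THH(B^S)$ and $\THH(B^S,\xi^S)$ are the tensor products over $\THH(R)$ of the $\THH(B^i)$ and of the $\THH(B^i,\xi^i)$ for $i\in S$. Tensor the $r$ sequences of Proposition~\ref{prop:fiber} over $\THH(R)$, and extend scalars from $\THH(B^{\{1,\dots,r\}})$ to $\THH(A)$. These operations are exact in each variable. At $(a_1,\dots,a_r)$, the factors indexed by $S_0$ cancel. Those indexed by $S_2$ replace $\THH(A)$ with $\Sigma^{|S_2|}\THH(A\otimes_{B^{S_2}}R)$, again as in~\eqref{eq:base-change}. Those indexed by $S_1$ give the remaining relative tensor product.
\end{proof}

For the connective Adams summand $\ell$ with the prelog structure generated by $p$ and $v_1$, this is the $3\times3$ diagram for the fraction field of topological $K$-theory in the introduction of~\cite{RSS26}.

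\end{document}
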